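\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assS}{Assumption S}
\newtheorem*{assU}{Assumption U}
\def\R{\mathbb R}
\def\E{\mathrm E}
\def\EE{\mathbb E}
\def\HH{\mathsf H}
\def\I{\mathcal I}
\def\M{\mathcal M}
\def\V{\mathcal V}
\def\op{\mathrm{op}}
\def\Fr{\mathrm F}
\def\wt{{\langle t\rangle}}
\DeclareMathOperator*{\avg}{avg}

\title[Propagation of chaos under an operator norm bound]{Sharp propagation of chaos for non-exchangeable diffusions under an operator norm bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
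\begin{abstract}
We consider $n$ diffusions coupled pairwise through a matrix, and estimate the average relative entropy between their $k$-particle marginals and those of an independent approximation. Lacker, Yeung and Zhou bounded this quantity for nonnegative matrices with bounded row and column sums. We show that a bound on the operator norm is enough. The matrix may have hubs and, when the interaction function factors through a Hilbert space, entries of both signs. Our estimate is sharp for every symmetric matrix and every $k\le n$, requires no regularity of the interaction, and is uniform in time at high temperature. The proof conditions on a random set of particles, sampled according to the squared row norms, and propagates an approximate subadditivity of entropy along the dynamics.
\end{abstract}
\maketitle

\section{Introduction}

Diffusing particles which start out independent stay nearly independent as long as each is driven by many weak interactions. We ask how small the remaining dependence is, and which norm of the matrix of interaction strengths must be controlled in order to say so. The sharp estimates available so far add up the magnitudes of the interactions felt by each particle. They therefore miss networks with hubs, and networks in which attraction and repulsion cancel. We will see that the operator norm suffices.

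In this introduction the particles, indexed by $i\in[n]=\{1,\dots,n\}$, have independent initial positions in $\R^d$ and solve
\[
dX^i_t=\Big(b_0(X^i_t)+\sum_j\xi_{ij}b(X^i_t,X^j_t)\Big)dt+\sigma\,dB^i_t ,
\]
where $\xi$ is a real matrix with zero diagonal. We compare their law $P$ with the product law $Q$ of the \emph{independent projection} \cite{L2}, in which each $b(X^i_t,X^j_t)$ is replaced by its average over the law of particle $j$. For $v\subset[n]$ let $H_t(v)=H(P^v_t\,|\,Q^v_t)$ be the relative entropy between the time-$t$ laws of the particles in $v$, and let $\overline H^k_t$ be its average over $|v|=k$. Set
\begin{equation}\label{eq:rc}
r_i=\sum_j\xi_{ij}^2,\qquad c_i=\sum_j\xi_{ji}^2,\qquad \delta_i=\max_j|\xi_{ij}|,\qquad\delta=\max_i\delta_i .
\end{equation}

\subsection{The mean field case}
If $\xi_{ij}=1/(n-1)$ off the diagonal, the entropy of the whole system stays bounded in $n$ (see, e.g., \cite{JW}), and subadditivity gives $\overline H^k_t\lesssim k/n$. Lacker \cite{L1} found the true order $(k/n)^2$ by estimating the entropies along the BBGKY hierarchy.

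\subsection{Bounded row and column sums}
Lacker, Yeung and Zhou \cite{LYZ} extended this hierarchy to general matrices and analyzed it by first-passage percolation. Suppose that $\xi$ is nonnegative, that its row and column sums are at most $1$, and that $b$ satisfies a transport-type inequality. Their sharpest average estimate \cite[Theorem 2.11]{LYZ} is
\begin{equation}\label{eq:LYZ}
\overline H^k_t\lesssim(\delta k+1)\bigg(\frac{k^2}{n^2}\sum_{i,j}\xi_{ij}^2+\frac kn\sum_i(r_i+c_i)^2\bigg).
\end{equation}
The sums of the entries are the jump rates of the percolation process, so they enter the hidden constant exponentially. For linear drifts, on the other hand, an explicit Gaussian computation \cite[Theorem 2.17]{LYZ} needs only a bound on $\|\xi\|_\op$. Our purpose is to remove this discrepancy.

\subsection{Summary of our results}

\subsubsection{Average entropy estimates}
Our main result, Theorem \ref{th:main}, states that if $\|\xi\|_\op\le1$, then
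\begin{equation}\label{eq:intro}
\overline H^k_t\lesssim\frac{k(k-1)}{n(n-1)}\sum_{i,j}\xi_{ij}^2+\frac kn\sum_ir_i(r_i+c_i),\qquad 1\le k\le n .
\end{equation}
Nothing is assumed about row or column sums, which may be of order $\sqrt n$, and the factor $\delta k+1$ is gone. For nonnegative $\xi$, the condition on $b$ is the transport-type inequality of \cite{LYZ}. For signed $\xi$, we ask that $b$ factor through a Hilbert space. This covers neural network and Kuramoto interactions, with Hopfield couplings for instance. The estimate holds on path space, and it holds uniformly in time for the time marginals at high temperature. For each symmetric $\xi$ and each $k$, the linear model attains it up to a constant (Theorem \ref{th:gauss}).

\subsubsection{Maximum entropy estimates}
Suppose also that $r_i,c_i\le\rho$ for all $i$. Theorem \ref{th:set} gives
\begin{equation}\label{eq:max}
\max_{|v|=k}H_t(v)\lesssim k^2(\delta^2+\rho^2)+kn\rho^3 .
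\end{equation}
The last term cannot be dropped. For fixed $k$, \emph{every} $k$-particle marginal is thus well approximated if $\rho=o(n^{-1/3})$, and this threshold is optimal.

\subsubsection{Row sums alone}
The authors of \cite{LYZ} suspect that their other average estimate \cite[(1.8)]{LYZ}, namely $\overline H^k_t\lesssim(\delta k+1)\frac{k^2}n\sum_i\delta_i^2$, needs only bounded row sums. Proposition \ref{pr:limits}(i) disproves this. Their column condition can, however, be replaced by $\|\xi\|_\op\le1$ (Remark \ref{re:compare}).

\subsection{From the BBGKY hierarchy to random conditioning}
Take $k=1$ and $b(x,y)=g(y)$. Let $m_j(v)$ be the conditional mean of $g(X^j_t)-\int g\,dQ^j_t$ given the particles in $v$. The growth of the sum of the one-particle entropies is governed by $\sum_i\E|\sum_j\xi_{ij}m_j(\{i\})|^2$. The operator norm is of no direct use here, because the vector $m(\{i\})$ changes with the row.

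We therefore condition also on a random set $\V$, which contains each $i$ with probability about $r_i$. After this, conditioning on one more particle matters little, and the same vector serves for all rows. Conditioning on $\V$ is a change of measure whose entropy cost is about $\sum_{i\in\V}(r_i+c_i)$. The mean of this cost is the second sum in \eqref{eq:intro}.

To close the argument we must treat all changes of measure at once. We prove that
\[
\sum_jH(\nu^j\,|\,Q^j)\lesssim H(\nu\,|\,R)+\sum_ir_i(r_i+c_i)
\]
for every law $\nu$ on path space, where $R$ is the particle system with the rows of large norm deleted. The best constant obeys a nonlinear integral inequality in time, and the deletion keeps it from blowing up. We recover $P$ at the end by taking $\nu=P$.

\subsection{Related literature}

\subsubsection{Non-exchangeable systems}
The closest work is \cite{LYZ}, whose framework we adopt. It builds on \cite{L1} and, for long times, on \cite{LL}. Bounded row and column sums also underlie the limit theory of \cite{JPS}. The estimates of \cite{LYZ} have since been extended to Fisher information \cite{Gra} and used to prove a central limit theorem \cite{SY}, in both cases for nonnegative matrices with bounded row sums. Finer results for sequential interactions are given in \cite{WZ}.

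For signed matrices, much is known in equilibrium. Basak and Mukherjee \cite{BM} justified the mean field approximation of the free energy when $\sum_{i,j}\xi_{ij}^2=o(n)$, and L\"owe \cite{Lo} studied the marginals of the Hopfield model. In spin glass dynamics \cite{BG,AH} the $r_i$ are of order one, and the limit is no longer the independent projection. Arnese and Lacker \cite{AL} study approximate independence of typical marginals for general high-dimensional measures.

\subsubsection{Conditioning and subadditivity}
That conditioning on random coordinates reduces correlations is the \emph{pinning} or \emph{correlation rounding} lemma \cite{Mo,RT}, which was applied to mean field free energies in \cite{JKR}. Sampling rows by their squared norms comes from \cite{FKV}. Lemma \ref{le:pin} combines these two ideas. We also use the duality between subadditivity of entropy and Brascamp--Lieb inequalities \cite{CC}. Lemma \ref{le:quad} plays the role of the large deviation estimate in \cite{JW}. Its proof uses a martingale decomposition in the spirit of \cite{Wa}, together with the decoupling and Gaussian linearization familiar from the Hanson--Wright inequality \cite{RV}.

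\subsection{Outline of the rest of the paper}
Section \ref{se:main} states the results, and Section \ref{se:ex} applies them to several families of matrices. Section \ref{se:tools} proves three general lemmas on conditional entropies. These lead to the central estimate in Section \ref{se:sub}, from which Section \ref{se:concrete} derives the upper bounds. The lower bounds are proved in Section \ref{se:lower}.

\section{Main results}\label{se:main}

\subsection{Notation}
Fix $n\ge2$. We write $\langle\mu,\phi\rangle=\int\phi\,d\mu$, $H$ for relative entropy, and $I(\nu\,|\,\mu)=\int|\nabla\log\frac{d\nu}{d\mu}|^2d\nu$ for relative Fisher information. Given a law $\nu$ of $n$ paths, $\nu^v_t$ and $\nu^v_{[t]}$ are the laws of the coordinates in $v$ at time $t$ and on $[0,t]$. We abbreviate $\{j\}$ to $j$ and $v\cup\{j\}$ to $vj$. The matrix $|\xi|$ has entries $|\xi_{ij}|$. With \eqref{eq:rc}, put
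\[
\|\xi\|_\Fr^2=\sum_{i,j}\xi_{ij}^2,\qquad S(v)=\sum_{i\in v}(r_i+c_i),\qquad\Sigma=\sum_ir_i(r_i+c_i).
\]

\subsection{The interacting particle system}
Let $\sigma>0$, let $\xi$ be a real $n\times n$ matrix with zero diagonal, and let $b^i_0,b^{ij}$ be measurable with values in $\R^d$. The particle system and its independent projection are
\begin{align}
dX^i_t&=\Big(b_0^i(t,X^i_t)+\sum_j\xi_{ij}b^{ij}(t,X^i_t,X^j_t)\Big)dt+\sigma\,dB^i_t,\label{eq:X}\\
dY^i_t&=\bar b^i(t,Y^i_t)\,dt+\sigma\,dB^i_t,\qquad \bar b^i(t,x)=b_0^i(t,x)+\sum_j\xi_{ij}\langle Q^j_t,b^{ij}(t,x,\cdot)\rangle.\label{eq:Y}
\end{align}
Here the $B^i$ are independent Brownian motions and $Q^j$ is the law of $Y^j$. We are given weak solutions with laws $P$ and $Q=Q^1\otimes\dots\otimes Q^n$. Define
\[
H_t(v)=H(P^v_t\,|\,Q^v_t),\qquad H_{[t]}(v)=H(P^v_{[t]}\,|\,Q^v_{[t]}),\qquad h_0=H(P_0\,|\,Q_0),
\]
and let $\overline H^k_t$ and $\overline H^k_{[t]}$ be the averages of the first two over $|v|=k$.

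\subsection{Assumptions and examples}

\begin{assS}
Let $T\in(0,\infty]$ and $\gamma\in(0,\infty)$.
\begin{enumerate}[(i)]
\item For each $i$, the SDE with the fixed drift $\bar b^i$ is well posed in law from every initial time and position. Moreover, $H_{[t]}([n])<\infty$ for finite $t\le T$.
\item One of the following two alternatives holds, with the inequalities required for all $i,j,x$, all $t\le T$ and all $\mu$ of finite entropy.
\begin{enumerate}[(a)]
\item $\||\xi|\|_\op\le1$, and
\begin{equation}\label{eq:T}
|\langle\mu-Q^j_t,b^{ij}(t,x,\cdot)\rangle|^2\le\gamma H(\mu\,|\,Q^j_t).
\end{equation}
\item $\|\xi\|_\op\le1$, and $b^{ij}(t,x,y)=f^i(t,x)g^j(t,y)$ with measurable factors. Here $g^j$ takes values in a separable Hilbert space, $f^i(t,x)$ is a linear contraction from that space to $\R^d$, and $\|\langle\mu-Q^j_t,g^j(t,\cdot)\rangle\|^2\le\gamma H(\mu\,|\,Q^j_t)$.
\end{enumerate}
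\end{enumerate}
\end{assS}

Part (i) is qualitative and serves to justify Girsanov's entropy formula. The construction at the start of Section \ref{se:sub} produces a finite-entropy solution of \eqref{eq:X} whenever $h_0<\infty$. Both alternatives in (ii) imply \eqref{eq:T} and $r_i,c_i\le1$. An operator norm bounded by another constant is handled by rescaling $b^{ij}$. Some structure as in (b) is needed to profit from signs, since arbitrary functions $b^{ij}$ can absorb them.

\begin{example}[Bounded interactions]
By Pinsker's inequality, \eqref{eq:T} holds for all bounded measurable $b^{ij}$, and the inequality in (b) holds for all bounded measurable $g^j$. The factorization in (b) is available for $b(x,y)=\kappa(x-y)$ whenever $\kappa$ is the Fourier transform of a finite measure: take $g(y)=(e^{-\mathrm i\zeta\cdot y})_\zeta$ in $L^2$ of the total variation of that measure. This includes all smooth periodic kernels.
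\end{example}

\begin{example}[Lipschitz interactions]\label{ex:lip}
Let $b^{ij}(t,x,y)=g(y)$, with $g$ and $b_0^i$ uniformly Lipschitz, and let the $Q^i_0$ satisfy a common quadratic transport inequality. Then $\bar b^i$ has the same Lipschitz constant as $b^i_0$. The transport inequality propagates in time \cite{DGW,L1}, so for finite $T$ the inequality in (b) holds with $\gamma$ independent of $\xi$ and $n$.
\end{example}

\begin{assU}
Assumption S holds with $T=\infty$, each $\bar b^i$ is locally bounded, and $H(\cdot\,|\,Q^i_t)\le\eta I(\cdot\,|\,Q^i_t)$ for some $\eta>0$ and all $i,t$. Moreover, $\sigma^4\ge C_*\eta\gamma$, where $C_*$ is a sufficiently large universal constant.
\end{assU}

\subsection{The conditional entropy bound}
In the next four results, Assumption S holds with $T<\infty$, and $C$ depends only on $d$ and $\gamma T/\sigma^2$. \emph{Under Assumption U, each of the four also holds with $H_t$ in place of $H_{[T]}$, for all $t\ge0$, with $C$ depending only on $d$.}

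\begin{proposition}\label{pr:key}
For every $v\subset[n]$,
\[
\sum_{j\notin v}\big(H_{[T]}(vj)-H_{[T]}(v)\big)+H_{[T]}([n])-H_{[T]}(v^c)\le C\big(S(v)+\Sigma+h_0\big).
\]
\end{proposition}

\subsection{Concrete bounds}

\begin{theorem}[Average entropy]\label{th:main}
For every $k\in[n]$,
\[
\overline H^k_{[T]}\le C\bigg(\frac{k(k-1)}{n(n-1)}\|\xi\|_\Fr^2+\frac kn(\Sigma+h_0)\bigg).
\]
\end{theorem}

\begin{remark}\label{re:compare}
Let $P_0=Q_0$, and let $\xi$ be nonnegative with row sums at most $1$. If the column sums are also at most $1$, then $\|\xi\|_\op\le1$ by Schur's test, and Theorem \ref{th:main} implies \eqref{eq:LYZ}. If we only know that $\|\xi\|_\op\le1$, then $\|\xi\|_\Fr^2\le(n-1)\sum_i\delta_i^2$, $r_i\le\delta_i$, and
\[
\sum_ir_ic_i\le\sum_{i,j}\delta_j\xi_{ji}\delta_i\le\sum_i\delta_i^2 .
\]
Hence $\overline H^k_{[T]}\lesssim\frac{k^2}n\sum_i\delta_i^2$, which improves \cite[Corollary 2.9]{LYZ} as well.
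\end{remark}

\begin{theorem}[Setwise entropy]\label{th:set}
For every $v\subset[n]$,
\[
H_{[T]}(v)\le C\bigg(H_0(v)+\sum_{i,j\in v}\xi_{ij}^2+\big(S(v)+\Sigma+h_0\big)\sum_{i\in v}r_i\bigg).
\]
In particular, \eqref{eq:max} holds if $P_0=Q_0$ and $r_i,c_i\le\rho$ for all $i$.
\end{theorem}

These theorems measure the initial error globally, whereas \cite{LYZ} assumes only a bound on each marginal at time zero. Under an operator norm bound, that weaker assumption does not suffice for \eqref{eq:intro}, as Proposition \ref{pr:limits}(ii) shows. It does suffice when $r_*:=\max_ir_i$ is comparable to the mean of the $r_i$, by the next theorem with $\Lambda\asymp\|\xi\|_\Fr^2$.

\begin{theorem}[Locally chaotic initial laws]\label{th:local}
If $\overline H^k_0\le\Lambda\frac kn(\frac kn+r_*)$ for all $k\in[n]$, then
\[
\overline H^k_{[T]}\le C\big(\Lambda+\|\xi\|_\Fr^2\big)\frac kn\Big(\frac kn+r_*\Big)\qquad\text{for all }k\in[n].
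\]
\end{theorem}

Our constants are worse than those of \cite{LYZ}. In Theorem \ref{th:main} the proof gives an iterated exponential of $\gamma T/\sigma^2$, and our $C_*$ is far larger than the value $24$ used there.

\subsection{Sharpness, and Gaussian examples}
By the \emph{linear model} we mean $d=\sigma=1$, $b^i_0=0$ and $b^{ij}(t,x,y)=y$, with $X_0=Y_0=0$ unless stated otherwise. Then $Y^i=B^i$, and the inequality in (b) holds with $\gamma=2T$. The next result extends the symmetric case of \cite[Theorem 2.17]{LYZ} to signed matrices and all times.

\begin{theorem}\label{th:gauss}
In the linear model, let $\xi$ be symmetric with $\|\xi\|_\op\le1$. For every $T>0$ and $k\in[n]$,
\[
\overline H^k_T\asymp\overline H^k_{[T]}\asymp\frac{k(k-1)}{n(n-1)}\|\xi\|_\Fr^2+\frac kn\Sigma,
\]
with constants depending only on $T$.
\end{theorem}

We do not claim a matching lower bound for each asymmetric matrix. Our last result marks the limits of the hypotheses.

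\begin{proposition}\label{pr:limits}
Fix $T>0$. Each of the following occurs for nonnegative matrices, along a sequence $n\to\infty$, with constants depending only on $T$.
\begin{enumerate}[(i)]
\item In the linear model, the row sums are at most $1$ and $\sum_i\delta_i^2+\Sigma=o(n)$, but $\overline H^1_T\gtrsim1$.
\item In the linear model with Gaussian initial laws, $\|\xi\|_\op\le1$, $\sum_i(r_i+c_i)^2\lesssim1$, and $H_0(v)\lesssim|v|^2n^{-2}\|\xi\|_\Fr^2$ for all $v$, but $\overline H^1_T\gtrsim n^{-3/4}$.
\item For any divisor $m\ge2$ of $n-1$, there is a system satisfying Assumption S with $d=\sigma=1$, $\gamma=2T$, $P_0=Q_0$ and $r_i,c_i\le1/m$, for which $\max_iH_T(i)\gtrsim n/m^3$.
\end{enumerate}
\end{proposition}

\section{Examples of interaction matrices}\label{se:ex}
In this section $P_0=Q_0$, and the coefficients are as in Assumption S.

\subsection{Normalized adjacency matrices}
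For a graph with degrees $m_i\ge1$, let $\xi_{ij}=1_{i\sim j}/\sqrt{m_im_j}$. Then $\|\xi\|_\op=1$, so Theorem \ref{th:main} applies to every such graph. For an $m$-regular graph it gives $\overline H^k_{[T]}\lesssim k^2/(nm)+k/m^2$. For the complete bipartite graph with parts of sizes $m\le n-m$ it gives $k^2/n^2+k/(nm)$, although the largest row sum is $\sqrt{(n-m)/m}$.

\subsection{Sparse random graphs}
Let $\xi$ be the adjacency matrix of $G(n,p)$ divided by $np$. Bounded row sums require $np\gtrsim\log n$. By \cite{KS}, the top eigenvalue of the adjacency matrix is asymptotic to the larger of $np$ and the square root of the maximum degree. Hence $\|\xi\|_\op$ is bounded with high probability as soon as $np\gtrsim\sqrt{\log n/\log\log n}$. Throughout this range, $\overline H^k_{[T]}$ is $O(k^2/(n^2p)+k/(np)^2)$ in probability.

\subsection{Hopfield couplings}
Let $z^1,\dots,z^m$ be independent and uniform in $\{\pm1\}^n$, with $m\le n$. Put $\Xi=\frac1n\sum_az^a(z^a)^\top$ and $\xi=\Xi-\frac mnI$. The row sums of $|\xi|$ are of order $\sqrt m$. With high probability, however, $\|\Xi\|_\op\lesssim1$, and then $r_i\le(\Xi^2)_{ii}\le\|\Xi\|_\op\,m/n$. For interactions as in (b), we obtain
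\[
\overline H^k_{[T]}\lesssim\frac{km(k+m)}{n^2},\qquad\max_{|v|=k}H_{[T]}(v)\lesssim\frac{km^2(k+m)}{n^2}.
\]

\section{From the particle system to conditional entropies}\label{se:tools}

Replacing $X_t$ by $\sqrt\gamma\,\sigma^{-2}X_{\sigma^2t/\gamma}$, we assume in Sections \ref{se:tools}--\ref{se:concrete} that $\sigma=\gamma=1$. This changes $T$ to $\gamma T/\sigma^2$ and $\eta$ to $\eta\gamma/\sigma^4$. We work on a finite interval $[0,T]$, which is arbitrary under Assumption U.

To treat both assumptions together, we observe the particles during a window $\wt$ ending at time $t$, and we introduce a weight $\omega(t,s)\le1$ for $s\le t$.
\begin{itemize}
\item In the \emph{finite horizon case}, $\wt=[0,t]$, $\omega=1$, $\theta=T$ and $\Gamma(\lambda)=e^{\lambda T}$.
\item In the \emph{uniform case}, let $\tau=2\eta\log3$. Then $\wt=[\tau\lfloor t/\tau\rfloor,t]$, $\omega(t,s)=\min(1,2^{1+\lfloor s/\tau\rfloor-\lfloor t/\tau\rfloor})$, $\theta=3\tau$ and $\Gamma(\lambda)=2$.
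\end{itemize}
Write $\I_t[\phi]=\int_0^t\omega(t,s)\phi_s\,ds$, so that $\I_t[1]\le\theta$. For bounded measurable $\phi\ge0$,
\begin{equation}\label{eq:gron}
\phi_s\le a+\lambda\I_s[\phi]\ \text{ for all }s\le t\qquad\Longrightarrow\qquad\phi_s\le\Gamma(\lambda)a\ \text{ for all }s\le t .
\end{equation}
In the finite horizon case this is Gronwall's inequality. In the uniform case it follows by taking the supremum, provided $2\lambda\theta\le1$. There we will use only finitely many universal values of $\lambda$, so the proviso holds for large $C_*$.

Let $X$ now be the canonical process, and define
\[
\beta^{ij}(t,x,y)=b^{ij}(t,x,y)-\langle Q^j_t,b^{ij}(t,x,\cdot)\rangle,\qquad\beta^{ij}_t=\beta^{ij}(t,X^i_t,X^j_t),\qquad G^{i,v}_t=\sum_{j\in v}\xi_{ij}\beta^{ij}_t,
\]
with $G^i=G^{i,[n]}$. Under $Q$ the processes $W^i_t=X^i_t-X^i_0-\int_0^t\bar b^i(s,X^i_s)\,ds$ are independent Brownian motions. Let $\M$ be the set of laws $\nu$ on path space with $H(\nu\,|\,Q)<\infty$. By well-posedness and Girsanov's theory \cite{Le}, each $\nu\in\M$ has a progressive drift $\alpha$ such that $W-\int\alpha\,dt$ is a $\nu$-Brownian motion, and
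\begin{equation}\label{eq:girs}
H(\nu_{[t]}\,|\,Q_{[t]})=H(\nu_0\,|\,Q_0)+\frac12\int_0^t\E|\alpha_s|^2ds .
\end{equation}
For $\nu=P$ we have $\alpha=G$. Here and below, $\E$ is expectation under $\nu$, and $\E^v_t$ is conditional expectation given $X^v_\wt$. We reserve $\EE$ for averages over random sets.

Put $\HH_t(v)=H(\nu^v_\wt\,|\,Q^v_\wt)$ and, for disjoint $v$ and $w$,
\[
\HH_t(v|w)=\HH_t(v\cup w)-\HH_t(w)=\E H\big(\mathrm{Law}(X^v_\wt\,|\,X^w_\wt)\,\big|\,Q^v_\wt\big).
\]
By convexity of entropy, this increases with $w$. The chain rule then gives $\sum_{j\in v}\HH_t(j|w)\le\HH_t(v|w)$. The three quantities we will track are
\[
\Psi_t(v)=\sum_{j\notin v}\HH_t(j|v),\qquad Z_t(v)=\HH_t(v|v^c),\qquad F_t(v)=\sum_{i\in v}\E|G^i_t|^2 .
\]
Both $\Psi_t(v)$ and $Z_t(v)$ are at most $\HH_t([n])$. The lemmas of this section hold for every $\nu\in\M$.

\subsection{Evolution of conditional entropy}

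\begin{lemma}\label{le:evol}
For disjoint $v$ and $w$ we have $\HH_t(v|w)\le\HH_0(v|w)+\I_t[D]$, where
\[
D_t=\sum_{i\in v}\E|\E^{v\cup w}_t\alpha^i_t|^2+\sum_{i\in w}\E|\E^{v\cup w}_t\alpha^i_t-\E^w_t\alpha^i_t|^2 .
\]
\end{lemma}

\begin{proof}
Let $\wt=[s,t]$. In the filtration generated by a set of particles from time $s$ on, the drifts of these particles are the conditional expectations of the $\alpha^i$ \cite[Lemma 4.1]{L1}. Apply \eqref{eq:girs} on $[s,t]$ to the sets $v\cup w$ and $w$, and subtract. By Pythagoras' theorem,
\begin{equation}\label{eq:window}
\HH_t(v|w)=\HH_s(v|w)+\frac12\int_s^tD_r\,dr .
\end{equation}
This proves the finite horizon case.

In the uniform case, let $s$ be a multiple of $\tau$. We first recall Gross's argument \cite{Gro} that the transition operator of $Y^i$ is a contraction from $L^2(Q^i_{s+\tau})$ to $L^4(Q^i_s)$. Take $\phi$ bounded between positive constants, and let $\varphi(t,x)$ be the mean of $\phi(Y^i_{s+\tau})$ given $Y^i_t=x$. Since $\bar b^i$ is locally bounded, $\varphi\in W^{1,2}_{q,\mathrm{loc}}$ for all finite $q$. By the It\^o--Krylov formula \cite{Kr}, the martingale $M_t=\varphi(t,Y^i_t)$ satisfies $dM_t=\nabla\varphi\cdot dB^i_t$. With $p=p(t)=1+3e^{-(t-s)/2\eta}$, the log-Sobolev inequality gives
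\[
\langle Q^i_t,\varphi^p\rangle\frac d{dt}\log\|M_t\|_{p}=\frac{p'}{p^2}\mathrm{Ent}_{Q^i_t}(\varphi^p)+\frac{p-1}2\langle Q^i_t,\varphi^{p-2}|\nabla\varphi|^2\rangle\ge0 .
\]
As $p(s)=4$ and $p(s+\tau)=2$, the contraction follows. It tensorizes by Minkowski's inequality.

By H\"older's inequality, the mean of $e^{3\phi(Y^v_s)/4+\psi(Y^v_{s+\tau})/2}$ is therefore at most $\langle Q^v_s,e^\phi\rangle^{3/4}\langle Q^v_{s+\tau},e^\psi\rangle^{1/2}$ for bounded $\phi,\psi$. The variational formula for entropy turns this into
\[
\tfrac34H(\mu_s\,|\,Q^v_s)+\tfrac12H(\mu_{s+\tau}\,|\,Q^v_{s+\tau})\le H(\mu\,|\,Q^v_{[s,s+\tau]})\qquad\text{for all }\mu .
\]
Take for $\mu$ the conditional law of $X^v_{[s,s+\tau]}$ given $X^w_{[s,s+\tau]}$, and average. On the left, convexity lets us reduce the conditioning to a single time. The right side is computed as in \eqref{eq:window}. We obtain
\[
\HH_{s+\tau}(v|w)\le\tfrac12\HH_s(v|w)+\int_s^{s+\tau}D_r\,dr .
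\]
Iterate this, and use \eqref{eq:window} on the last window.
\end{proof}

\subsection{Quadratic estimates}
Write $e(v,w)=d\sum_{i\in v,j\in w}\xi_{ij}^2$.

\begin{lemma}\label{le:quad}
Fix $t$, disjoint sets $v,w$, and $x\in(\R^d)^v$. For a family $y=(y^j)_{j\in w}$ of paths on $\wt$, let $V(y)=\big(\sum_{j\in w}\xi_{ij}\beta^{ij}(t,x_i,y^j_t)\big)_{i\in v}$. Let $\mu,\pi$ denote laws of such families.
\begin{enumerate}[(i)]
\item For every $\mu$ we have $\langle\mu,|V|^2\rangle\le6H(\mu\,|\,Q^w_\wt)+2e(v,w)$.
\item Let $K\ge1$ and $\Delta\ge0$, and suppose that $\sum_{j\in w}H(\mu^j\,|\,Q^j_\wt)\le K(H(\mu\,|\,\pi)+\Delta)$ for all $\mu$. Then $\langle\mu,|V|^2\rangle\le6K^2\big(H(\mu\,|\,\pi)+\Delta+e(v,w)\big)$ for all $\mu$.
\item For every $\nu\in\M$,
\begin{align}
\sum_{i\in v}\E|G^{i,w}_t|^2&\le6\HH_t(w|v)+2e(v,w),\label{eq:off}\\
\sum_{i\in v}\E|G^{i,v}_t|^2&\le48\HH_t(v)+4e(v,v).\label{eq:diag}
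\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the window from the notation and write $\beta^{ij}$ for $\beta^{ij}(t,x_i,y^j_t)$.

(i) The dual form of \eqref{eq:T} is $\langle Q^j,e^{\zeta\cdot\beta^{ij}}\rangle\le e^{|\zeta|^2/4}$. Averaging over a standard Gaussian $\zeta$ gives $\langle Q^j,e^{|\beta^{ij}|^2/2}\rangle\le2^{d/2}$, and so
\begin{equation}\label{eq:second}
\langle\mu^j,|\beta^{ij}|^2\rangle\le d+2H(\mu^j\,|\,Q^j).
\end{equation}
Let $h=H(\mu\,|\,Q^w)$, which we may assume finite. Order $w$, and let $\mu_j$ be the conditional law of $y^j$ given its predecessors. Split
\[
V_i=\sum_j\xi_{ij}\big(\beta^{ij}-\langle\mu_j,\beta^{ij}\rangle\big)+\sum_j\xi_{ij}\langle\mu_j,\beta^{ij}\rangle=:V_i'+V_i''.
\]
The terms of $V'_i$ are orthogonal. By \eqref{eq:second} and $c_j\le1$,
\[
\langle\mu,|V'|^2\rangle\le e(v,w)+2\sum_jH(\mu^j\,|\,Q^j)\le e(v,w)+2h .
\]
Under either alternative of Assumption S, the operator norm bound gives $|V''|^2\le\sum_jH(\mu_j\,|\,Q^j)$. The right side has mean $h$ by the chain rule. Now use $|V|^2\le2|V'|^2+2|V''|^2$.

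(ii) For fixed $\zeta\in(\R^d)^v$, the function $\psi=\zeta\cdot V/\sqrt3$ is a sum of functions of single paths. Applying the entropy inequality to each summand, and then the hypothesis, gives
\[
\langle\mu,\psi\rangle\le K(H(\mu\,|\,\pi)+\Delta)+\log\langle Q^w,e^\psi\rangle .
\]
Optimizing over $\mu$ yields $\langle\pi,e^{\psi/K}\rangle\le e^\Delta\langle Q^w,e^\psi\rangle^{1/K}$. Average over a standard Gaussian $\zeta$, and use Jensen's inequality and the dual form of (i):
\[
\big\langle\pi,e^{|V|^2/6K^2}\big\rangle\le e^\Delta\big\langle Q^w,e^{|V|^2/6}\big\rangle^{1/K}\le\exp\big(\Delta+e(v,w)/3\big).
\]
The entropy inequality now gives (ii).

(iii) For \eqref{eq:off}, apply (i) conditionally on $X^v_\wt$. For \eqref{eq:diag}, let $v'$ be a uniformly random subset of $v$. Since $\xi_{ii}=0$, the mean of $G^{i,v\setminus v'}_t$ given $i\in v'$ is $G^{i,v}_t/2$. Thus $|G^{i,v}_t|^2\le8\EE[1_{i\in v'}|G^{i,v\setminus v'}_t|^2]$. Sum over $i$, apply \eqref{eq:off}, and note that $\EE\,e(v',v\setminus v')=e(v,v)/4$.
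\end{proof}

\subsection{Conditioning on a random set}

\begin{lemma}\label{le:pin}
Let $U\subset[n]$, and let $a\in[0,1]^n$ satisfy $a_i\ge r_i$ for $i\in U$. Let $\V$ contain each $i$ independently with probability $1-2^{-a_i}\le a_i$. Then, for every $w\subset[n]$,
\[
\Phi:=\sum_{i\in U}\E\Big|\sum_{j\notin w}\xi_{ij}\E^{wi}_t\beta^{ij}_t\Big|^2\le8\,\EE\Psi_t(w\cup\V).
\]
\end{lemma}

\begin{proof}
For $v\subset[n]$ and $j\notin w$, put $v_j=(w\cup v)\setminus\{j\}$. In case (a), set $\hat\xi=|\xi|$ and $m_j(v)=\HH_t(j|v_j)^{1/2}\in\R$. In case (b), set $\hat\xi=\xi$ and
\[
m_j(v)=\E^{v_j}_tg^j(t,X^j_t)-\langle Q^j_t,g^j(t,\cdot)\rangle,
\]
viewed as an element of the Hilbert-valued space $L^2(\nu)$. In both cases
\begin{equation}\label{eq:m}
\|m_j(v)\|^2\le\HH_t(j|v_j),\qquad\|m_j(vi)-m_j(v)\|^2\le\|m_j(vi)\|^2-\|m_j(v)\|^2 .
\end{equation}
The second inequality follows from $m_j(vi)\ge m_j(v)\ge0$ in case (a), and from orthogonality in case (b).

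If $j\notin wi$, then $wi\subset(vi)_j$. By Jensen's inequality, the $i$th term of $\Phi$ can therefore only increase if we replace $\E^{wi}_t$ by $\E^{(vi)_j}_t$ in the $j$th summand. The result is at most $\|\sum_{j\notin w}\hat\xi_{ij}m_j(vi)\|^2$. In case (a) this follows from \eqref{eq:T} and the triangle inequality in $L^2(\nu)$. In case (b) it follows by factoring out the contraction $f^i(t,X^i_t)$.

Let $N(v)=\sum_{j\notin w}\|m_j(v)\|^2$. Split $m_j(vi)$ into $m_j(v)$ and $m_j(vi)-m_j(v)$. We use $\|\hat\xi\|_\op\le1$ for the first part, and Cauchy--Schwarz with \eqref{eq:m} for the second. For every $v$, this gives
\[
\Phi\le2N(v)+2\sum_ia_i\big(N(vi)-N(v)\big).
\]
The last sum is the generator, applied to $N$, of the set-valued process $(\V_s)$ which starts empty and acquires each $i$ at rate $a_i$. Hence $\phi(s)=\EE N(\V_s)$ satisfies $(e^s\phi)'\ge e^s\Phi/2$, and integration gives $\Phi\le4\phi(\log2)$. The set $\V_{\log2}$ has the law of $\V$. Finally, the event $j\notin\V$ has probability at least $1/2$ and is independent of $\V\setminus\{j\}$. So \eqref{eq:m} gives
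\[
\phi(\log2)\le2\,\EE\sum_{j\notin w\cup\V}\HH_t(j|w\cup\V)=2\,\EE\Psi_t(w\cup\V).\qedhere
\]
\end{proof}

\section{Approximate subadditivity along the dynamics}\label{se:sub}

In this section we prove Proposition \ref{pr:key}. If $\xi=0$, then $H(P\,|\,Q)=h_0$ and there is nothing to prove, so assume $\Sigma>0$. Define, in this order,
\begin{gather*}
\lambda_0=144\,\Gamma(12),\qquad K=5\,\Gamma(\lambda_0),\qquad L=540K^2\,\Gamma(228K^2),\\
\varepsilon=\min\big(1,(\theta L)^{-1}\big),\qquad\Delta=(1+\theta L)d\Sigma,\qquad U=\{i:r_i\le\varepsilon\}.
\end{gather*}
In the uniform case $L$ is universal. We take $C_*$ so large that $\theta L\le1$, and then $U=[n]$.

\subsection{The reference system}
Let $R$ have the stochastic exponential of $\sum_{i\in U}\int G^i\cdot dW^i$ as its density with respect to $Q$. To see that $R\in\M$, stop the exponential when $\int|G|^2dt$ reaches a level $\ell$. The resulting laws $\nu$ belong to $\M$, and \eqref{eq:girs} and \eqref{eq:diag} give
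\[
H(\nu_{[t]}\,|\,Q_{[t]})\le\int_0^t\big(24H(\nu_{[s]}\,|\,Q_{[s]})+2d\|\xi\|_\Fr^2\big)ds .
\]
By Gronwall's inequality these entropies are bounded uniformly in $\ell$. The densities are thus uniformly integrable, and $R$ is a probability measure in $\M$.

For any $\nu\in\M$, set $u^i=\alpha^i-1_{i\in U}G^i$. This process is square integrable by \eqref{eq:diag}. Subtracting the $\nu$-mean of $\log(dR_{[t]}/dQ_{[t]})$ from \eqref{eq:girs} gives
\begin{equation}\label{eq:J}
J_t:=H(\nu_{[t]}\,|\,R_{[t]})=H(\nu_0\,|\,Q_0)+\frac12\int_0^t\E|u_s|^2ds .
\end{equation}
Put $N_t=J_t+\Delta$, which increases with $t$. Let $K_t\ge1$ be the smallest constant such that
\begin{equation}\label{eq:Kt}
\Psi_t(\emptyset)=\sum_j\HH_t(j)\le K_tN_t\qquad\text{for all }\nu\in\M .
\end{equation}
By \eqref{eq:girs}, \eqref{eq:J} and \eqref{eq:diag},
\[
H(\nu_{[t]}\,|\,Q_{[t]})\le2J_t+\int_0^t\big(48H(\nu_{[s]}\,|\,Q_{[s]})+4d\|\xi\|_\Fr^2\big)ds .
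\]
Since $\Delta>0$, there is a finite $M$, depending on the system and on $T$ but not on $\nu$, such that
\begin{equation}\label{eq:crude}
\Psi_t(v)\le\HH_t([n])\le MN_t\qquad\text{for all }v\text{ and }t\le T .
\end{equation}
In particular, $t\mapsto K_t$ is bounded. It is also measurable, since by \eqref{eq:window} it is a supremum of continuous functions on each window.

\begin{lemma}\label{le:cond}
For all $\nu\in\M$, $v\subset[n]$ and $t\le T$,
\[
\Psi_t(v)\le K_t\big(N_t+Z_t(v)\big),\qquad F_t(v)\le108K_t^2\big(N_t+Z_t(v)+dS(v)\big).
\]
\end{lemma}

\begin{proof}
Let $w=v^c$ and $\pi=R^w_\wt$. We claim that, for all $\mu$,
\begin{equation}\label{eq:marg}
\sum_{j\in w}H(\mu^j\,|\,Q^j_\wt)\le K_t\big(H(\mu\,|\,\pi)+\Delta\big).
\end{equation}
If $d\mu/d\pi$ is bounded, apply \eqref{eq:Kt} to the law $\frac{d\mu}{d\pi}(X^w_\wt)\,R$. This law belongs to $\M$ and has $J_t=H(\mu\,|\,\pi)$. The general case follows by truncating the density and using lower semicontinuity of entropy.

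Now let $\mu$ be the conditional law of $X^w_\wt$ given $X^v_\wt$ under $\nu$. The mutual information between these two variables is $Z_t(v)-\HH_t(v)$, so
\[
\E H(\mu\,|\,\pi)=H(\nu^w_\wt\,|\,\pi)+Z_t(v)-\HH_t(v)\le J_t+Z_t(v).
\]
Averaging \eqref{eq:marg} proves the first inequality. Lemma \ref{le:quad}(ii), applied conditionally with $x=X^v_t$, gives
\[
\sum_{i\in v}\E|G^{i,w}_t|^2\le6K_t^2\big(N_t+Z_t(v)+dS(v)\big).
\]
Also $\sum_{i\in v}\E|G^{i,v}_t|^2\le48Z_t(v)+4dS(v)$, by \eqref{eq:diag} and $\HH_t(v)\le Z_t(v)$. Twice the sum of these two bounds gives the second inequality.
\end{proof}

\subsection{Closing the estimate}

\begin{lemma}\label{le:boot}
We have $K_t\le K$ for all $t\le T$. Moreover, for all $\nu\in\M$ and $v\subset[n]$,
\begin{equation}\label{eq:boot}
\max\big(F_s(v),\,\Psi_s(v)+Z_s(v)\big)\le L\big(N_t+dS(v)\big),\qquad s\le t .
\end{equation}
\end{lemma}

\begin{proof}
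\textbf{Step 1.} We derive two integral inequalities. Let $\V$ be the random set of Lemma \ref{le:pin} with $a_i=r_i1_{i\in U}$. Sum Lemma \ref{le:evol} over singletons $v$, with $w=\emptyset$, and write $\alpha^i=u^i+1_{i\in U}G^i$. By \eqref{eq:J}, the initial terms and the terms in $u$ contribute at most $J_0+4(J_t-J_0)$. Lemma \ref{le:pin} bounds the terms in $G$, and we get
\begin{equation}\label{eq:Psi}
\Psi_t(\emptyset)\le4J_t+16\,\I_t[\EE\Psi(\V)].
\end{equation}
Next apply Lemma \ref{le:evol} with $w=v^c$. For $i\notin v$, the variable $G^{i,v^c}_t$ is a function of $X^{v^c}_t$, so it does not affect the conditional variance of $\alpha^i_t$. Hence
\[
D_t\le2\E|u_t|^2+2F_t(v)+2\sum_{i\notin v}\E|G^{i,v}_t|^2 .
\]
By \eqref{eq:off},
\begin{equation}\label{eq:Z}
Z_t(v)\le4J_t+\I_t\big[2F(v)+12Z(v)+4dS(v)\big].
\end{equation}

\textbf{Step 2.} Call $t$ \emph{good} if $K_s\le K$ for all $s\le t$. We prove \eqref{eq:boot} for good $t$. For $s\le t$, put $\phi_s=N_t+dS(v)+Z_s(v)$. By Lemma \ref{le:cond}, the left side of \eqref{eq:boot} is at most $108K^2\phi_s$. Thus \eqref{eq:Z} gives
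\[
\phi_s\le5\big(N_t+dS(v)\big)+228K^2\,\I_s[\phi].
\]
Now \eqref{eq:boot} follows from \eqref{eq:gron} and the definition of $L$.

\textbf{Step 3.} For the random set $\V$, we improve Step 2 to a bound whose constant does not involve $K$. Let $t$ be good and $s\le t$. The probability $q_i$ that $i\in\V$ is at most $\min(r_i,\varepsilon)$. Since $F_s$ and $S$ are additive set functions, \eqref{eq:boot} gives
\[
\EE F_s(\V)=\int_0^\varepsilon F_s(\{i:q_i>x\})\,dx\le L\Big(\varepsilon N_t+d\sum_iq_i(r_i+c_i)\Big)\le L(\varepsilon N_t+d\Sigma).
\]
By the choice of $\varepsilon$ and $\Delta$, we get $\theta\,\EE F_s(\V)\le2N_t$. Also $d\,\EE S(\V)\le d\Sigma\le N_t$. Averaging \eqref{eq:Z} therefore shows that $\phi_s=N_t+\EE Z_s(\V)$ satisfies $\phi_s\le9N_t+12\I_s[\phi]$. Hence $\phi_t\le9\Gamma(12)N_t$, and Lemma \ref{le:cond} yields
\begin{equation}\label{eq:linear}
16\,\EE\Psi_t(\V)\le\lambda_0K_tN_t\qquad\text{for good }t .
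\end{equation}

\textbf{Step 4.} Let $t_*$ be the supremum of the good times, or $0$ if there are none, and put $t'=\min(T,t_*+1/(16M))$. For $t\le t'$, bound the integrand in \eqref{eq:Psi} by \eqref{eq:linear} before $t_*$ and by \eqref{eq:crude} afterwards. Divide by $N_t$ and take the supremum over $\nu$. This gives
\[
K_t\le5+\lambda_0\I_t[K_\cdot],\qquad t\le t'.
\]
By \eqref{eq:gron} and the definition of $K$, the time $t'$ is good. This forces $t'=T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
Take $\nu=P$, so that $u^i=1_{i\notin U}G^i$. In the uniform case $U=[n]$, and so $J_t=h_0$. In the finite horizon case, $S(U^c)\le\Sigma/\varepsilon$, so \eqref{eq:J} and \eqref{eq:boot} give
\[
J_t=h_0+\frac12\int_0^tF_s(U^c)\,ds\le h_0+\frac L2\int_0^t\big(J_s+\Delta+d\Sigma/\varepsilon\big)ds .
\]
In both cases $N_T\le C(h_0+\Sigma)$. By \eqref{eq:boot},
\begin{equation}\label{eq:key}
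\Psi_t(v)+Z_t(v)\le C\big(S(v)+\Sigma+h_0\big),\qquad t\le T,\quad\nu=P .
\end{equation}
In the finite horizon case this is the claim. In the uniform case, data processing and convexity give $H_t(v\cup w)-H_t(w)\le\HH_t(v|w)$, which passes from windows to time marginals.
\end{proof}

\section{Proofs of the concrete bounds}\label{se:concrete}

From now on $\nu=P$. It suffices to bound $\HH_t$, which equals $H_{[t]}$ in the finite horizon case and dominates $H_t$ in the uniform case. Let $\overline\HH^k_t=\avg_{|v|=k}\HH_t(v)$. The increment $\overline\HH^{k+1}_t-\overline\HH^k_t$ is the average of $\HH_t(j|v)$ over $|v|=k$ and $j\notin v$. It increases with $k$, so $k\mapsto\overline\HH^k_t$ is convex and vanishes at $0$.

Lemma \ref{le:evol} gives
\begin{equation}\label{eq:avg1}
\overline\HH^k_t\le\overline H^k_0+\I_t[D^k],\qquad D^k_t:=\avg_{|v|=k}\sum_{i\in v}\E|\E^v_tG^i_t|^2 .
\end{equation}
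Write $v=wi$ with $|w|=k-1$, and note that $\binom n{k-1}/\binom nk\le2k/n$ for $k\le n/2$. Split $G^i$ into its terms with $j\in w$ and $j\notin w$. Lemma \ref{le:pin} with $U=[n]$ then yields
\begin{equation}\label{eq:avg2}
D^k_t\le\frac{4k}n\avg_{|w|=k-1}\Big(\sum_{i\notin w}\E|G^{i,w}_t|^2+8\,\EE\Psi_t(w\cup\V)\Big),\qquad k\le n/2,
\end{equation}
for any choice of $a_i\in[r_i,1]$.

\subsection{Average entropy: Proof of Theorem \ref{th:main}}
Take $a_i=r_i$, so that $\EE S(w\cup\V)\le S(w)+\Sigma$. By \eqref{eq:off}, the sum in \eqref{eq:avg2} is at most $6Z_t(w)+2dS(w)$. By \eqref{eq:key}, the whole bracket is thus at most $C(S(w)+\Sigma+h_0)$. The average of $S(w)$ is $\frac{2(k-1)}n\|\xi\|_\Fr^2$, and convexity gives $\overline H^k_0\le\frac knh_0$. Inserting these bounds in \eqref{eq:avg1} proves the theorem for $k\le n/2$.

For $k>n/2$, both $k/n$ and $(k-1)/(n-1)$ are at least $1/2$. It is then enough to apply \eqref{eq:key} to $\overline\HH^k_t\le Z_t([n])$. \qed

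\subsection{Setwise entropy: Proof of Theorem \ref{th:set}}
Split $G^i=G^{i,v}+G^{i,v^c}$. Use \eqref{eq:diag} for the first part, and Cauchy--Schwarz with \eqref{eq:T} for the second:
\[
\sum_{i\in v}\E|\E^v_tG^i_t|^2\le96\HH_t(v)+8e(v,v)+2\Psi_t(v)\sum_{i\in v}r_i .
\]
The theorem follows from Lemma \ref{le:evol}, \eqref{eq:key} and \eqref{eq:gron}. \qed

\subsection{Locally chaotic initial laws: Proof of Theorem \ref{th:local}}
Let $\Lambda_t$ be the smallest constant such that $\overline\HH^k_t\le\Lambda_t\frac kn(\frac kn+r_*)$ for all $k$. In particular $\HH_t([n])\le2\Lambda_t$. We first show that
\[
\avg_{|v|=\ell}\Psi_t(v)\le2\Lambda_t\Big(\frac{2\ell+1}n+r_*\Big),\qquad0\le\ell\le n .
\]
If $2\ell+1>n$, this follows from $\Psi_t\le\HH_t([n])$. Otherwise the left side equals $(n-\ell)(\overline\HH^{\ell+1}_t-\overline\HH^\ell_t)$, which by convexity is at most $\frac n{\ell+1}\overline\HH^{2\ell+1}_t$, and the bound follows again.

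Now take $a_i=r_*$ in \eqref{eq:avg2}. For uniformly random $w$, the set $w\cup\V$ is uniform given its size, and its mean size is at most $k-1+nr_*$. Therefore
\[
\avg_{|w|=k-1}\EE\Psi_t(w\cup\V)\le6\Lambda_t\Big(\frac kn+r_*\Big).
\]
For the other term in \eqref{eq:avg2}, expanding the square gives
\[
\avg_{|w|=k-1}\sum_i\E|G^{i,w}_t|^2\le\frac kn\Big(\E|G_t|^2+\sum_{i,j}\xi_{ij}^2\,\E|\beta^{ij}_t|^2\Big).
\]
Here $\E|G_t|^2\le96\Lambda_t+4d\|\xi\|_\Fr^2$ by \eqref{eq:diag}, and $\E|\beta^{ij}_t|^2\le d+2\HH_t(j|i)$ for $i\ne j$ by \eqref{eq:second}. With $v'$ a uniformly random subset of $[n]$, the bound $c_j\le1$ gives
\[
\sum_{i\ne j}\xi_{ij}^2\HH_t(j|i)=4\,\EE\sum_{i\in v',\,j\notin v'}\xi_{ij}^2\HH_t(j|i)\le4\,\EE\Psi_t(v')\le8\Lambda_t .
\]
Altogether $D^k_t\le C_1(\Lambda_t+d\|\xi\|_\Fr^2)\frac kn(\frac kn+r_*)$ for $k\le n/2$, with $C_1$ universal. The same holds for $k>n/2$, since $D^k_t\le\E|G_t|^2$. By \eqref{eq:avg1}, $\Lambda_t\le\Lambda+C_1\I_t[\Lambda_\cdot+d\|\xi\|_\Fr^2]$, and \eqref{eq:gron} completes the proof. \qed

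\section{Proofs for the Gaussian examples}\label{se:lower}

Let $\chi(x)=x-\log(1+x)$. For a symmetric matrix $A\succ-I$ and $t>0$, the entropy of $N(0,t(I+A))$ relative to $N(0,tI)$ is $\frac12\mathrm{Tr}\,\chi(A)$.

\subsection{Proof of Theorem \ref{th:gauss}}
By Theorem \ref{th:main} and data processing, only the lower bound on $\overline H^k_T$ remains. The covariance of $X_T$ is $T(I+A)$, where $A=\varphi(\xi)$ and $\varphi(x)=\frac1T\int_0^T(e^{2sx}-1)\,ds$. On $[-1,1]$ we have
\[
|\varphi(x)|\ge Te^{-2T}|x|,\qquad\varphi(x)\ge Tx+\tfrac23T^2e^{-2T}x^2,\qquad-1<\varphi(x)\le e^{2T}-1 .
\]
Since $\xi_{ii}=0$ and $(\xi^2)_{ii}=r_i$, it follows that
\begin{equation}\label{eq:A}
\|A\|_\Fr\ge Te^{-2T}\|\xi\|_\Fr,\qquad A_{ii}\ge\tfrac23T^2e^{-2T}r_i .
\end{equation}
Every principal submatrix of $A$ has its spectrum in $(-1,e^{2T}-1]$, where $\chi(x)\ge\frac12e^{-4T}x^2$. Hence $H_T(v)\gtrsim\sum_{i,j\in v}A_{ij}^2$, and
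\[
\overline H^k_T\gtrsim\frac{k(k-1)}{n(n-1)}\sum_{i\ne j}A_{ij}^2+\frac kn\sum_iA_{ii}^2\ge\max\Big(\frac{k(k-1)}{n(n-1)}\|A\|_\Fr^2,\ \frac kn\sum_iA_{ii}^2\Big).
\]
Now apply \eqref{eq:A} and $\Sigma=2\sum_ir_i^2$. \qed

\subsection{Proof of Proposition \ref{pr:limits}}
(i) Arrange $n=1+m+m^2$ particles in three layers of sizes $1$, $m$ and $m^2$. Each row of the second layer puts weight $1$ on the first particle. Each row of the third layer puts weight $1/m$ on every particle of the second. All other entries vanish. Then $\sum_i\delta_i^2=m+1$ and $\Sigma=2m+1$. For $i$ in the third layer, $X^i_T$ is centered Gaussian and contains the independent summands $B^i_T$ and $\int_0^T\int_0^tB^1_s\,ds\,dt$. Its variance is thus at least $T+T^5/20$, and $H_T(i)\ge\frac12\chi(T^4/20)$.

For the other two parts, divide $[n-1]$ into blocks of size $m\ge2$. Let $\xi_{ij}=1/(2m)$ for distinct $i,j$ in the same block, and let $\xi_{nj}=a/(2\sqrt{n-1})$ for $j<n$, where $0<a\le1$. All other entries vanish. Then $\|\xi\|_\op\le1$.

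(ii) Take $a=1$ and $n=m^2+1$. Then $\|\xi\|_\Fr^2=m/4$ and $\sum_i(r_i+c_i)^2\le2$. Let $\mathbf e$ be the unit vector $m^{-1}1_{[n-1]}$, and set $Q_0=N(0,I)$ and $P_0=N(0,I+\sqrt m\,\mathbf e\mathbf e^\top)$. Then $Q_T=N(0,(1+T)I)$, and
\[
H_0(v)\le\tfrac12\chi(|v|m^{-3/2})\le\frac{|v|^2}{4m^3}\lesssim\frac{|v|^2}{n^2}\|\xi\|_\Fr^2 .
\]
The process $\mathbf e\cdot X$ has drift $\frac{m-1}{2m}\,\mathbf e\cdot X$, and $X^n$ has drift $\frac12\mathbf e\cdot X$. So $X^n_T$ has variance at least $T^2\sqrt m/4$. For large $m$ we conclude that $n\overline H^1_T\ge H_T(n)\gtrsim\sqrt m\asymp n^{1/4}$.

(iii) Take $a=m^{-1/2}$, so that $r_i,c_i\le1/m$. Use the linear model, except that $b^{nj}(t,x,y)=\cos y$. Alternative (a) holds with $\gamma=2T$. The first $n-1$ particles form a symmetric linear model with $r_j\ge1/(8m)$. By \eqref{eq:A}, $\mathrm{Var}(X^j_t)\ge t+t^3e^{-2t}/(12m)$ for $j<n$, while $Y^j=B^j$. Therefore the mean of $Y^n_T$ exceeds that of $X^n_T$ by
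\[
\sum_{j<n}\xi_{nj}\int_0^T\big(e^{-t/2}-e^{-\mathrm{Var}(X^j_t)/2}\big)dt\gtrsim\frac{\sqrt n}{m^{3/2}} .
\]
Since $Y^n_T$ is Gaussian with variance $T$, the entropy $H_T(n)$ is at least the square of this difference divided by $2T$. \qed

\end{document}
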